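# Exact Wave Functions and Sharp Quantum Numbers for Large Hall Effect Skyrmions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every Laughlin state on the sphere is an asymptotic eigenvector of all smooth invertible one-body transformations $A$, with eigenvalue $(\det A)^\nu$. It follows that the spin texture wave functions of Nayak and Wilczek converge to the exact hard-core skyrmions at every $\nu=1/m$, and that overlaps of textured states are $\nu$-th powers of Slater determinant overlaps. At $\nu=1/3$ we bound the error by a constant over the skyrmion radius, uniformly in the size of the system. We show that a localized smooth texture of any shape and any degree $d$ carries a spin with sharp fractional part $-\nu d/2$. No gap or screening hypothesis is needed for the Laughlin states. The eigenvector property and the spin formula also hold for any gapped polarized liquid of fermions with finitely many pseudopotentials.

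## 1. Introduction

More than thirty years ago it was realized that the cheapest way to charge a polarized quantum Hall liquid may be to twist its magnetization into a skyrmion [1,2,3]. At $\nu=1$ such a texture is a Slater determinant in which each orbital carries its own spinor [4,5]. Nayak and Wilczek [6] extended this construction to $\nu=1/m$ by attaching the same spinors to the orbitals of Laughlin's state. They argued that the spin of the resulting quasiparticle is displaced from an integer by $1/2m$.

MacDonald, Fertig and Brey [7] found the exact skyrmions of the hard-core interaction, and showed that at $\nu=1$ these are determinants of the kind just described. At $\nu=1/m$ the two constructions differ by a reweighting of every occupied orbital. The dressed states have been used to estimate energies [8], and the hard-core states have been studied numerically [9] and by the plasma analogy [10]. We know of no theorem relating the two. There is also a second open point: a fractional expectation value is a quantum number only if its fluctuations vanish [11].

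Here we settle both questions for large textures. The key is that smooth sums over the orbital occupation numbers of the liquid do not fluctuate at all in the limit. This rigidity is anticipated by the single-mode theory of Girvin, MacDonald and Platzman [12]. It is also closely related to the Gaussian fluctuations of the planar plasma, proved by Leblé and Serfaty [13] and by Bauerschmidt, Bourgade, Nikula and Yau [14]. From those authors we borrow an expansion of the free energy, and the idea that its term of order $N$ controls fluctuations. For the uniform bound at $\nu=1/3$ we use the recently proved Laughlin gap [15].

## 2. Wave Functions for Smooth Textures

We work on the sphere, with stereographic coordinate $z$ and area element $d\mu=d^2z/\pi(1+|z|^2)^2$. The variable $x=|z|^2/(1+|z|^2)$ is uniformly distributed on $[0,1]$. At flux $k$ the lowest Landau level $\mathcal H_k$ has orthonormal orbitals $e_l\propto z^l/\sqrt{l!(k-l)!}$, with $0\le l\le k$. We put $x_l=(l+1)/(k+2)$ and $\hat x e_l=x_le_l$.

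Let $\Psi$ be a normalized, rotationally invariant state of $N$ polarized particles. Brackets denote averages in $\Psi$. We let $k\to\infty$, with $\nu=N/(k+1)$ tending to the filling fraction. The Laughlin state is $\Psi\propto\Delta^m$, where $\Delta=\prod_{i<j}(z_i-z_j)$ and $k=m(N-1)$.

For one-body operators write $\Gamma(A)=A^{\otimes N}$ and $d\Gamma(B)=\sum_iB_i$. By Schur's lemma the one-body density matrix is $\nu$ times the identity. Hence
$$Y_B=d\Gamma(B)-\nu\,{\rm Tr}B\tag{1}$$
has zero mean.

Let $T_f$ denote multiplication by a smooth $f$ followed by projection to the lowest level. We allow $f$ to be matrix valued and to change the flux by a fixed integer. We call $A$ *slow*, with *symbol* $f$, if $A=T_f+k^{-1}T_{f_1}+O(k^{-2})$ in norm, with $f$ and $f_1$ smooth and independent of $k$. We use the standard facts ([16], Theorem 0.3 and the discussion following it) that $\|T_f\|\to\sup|f|$ and
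$$T_fT_g=T_{fg}-k^{-1}T_{(1+|z|^2)^2\partial f\,\bar\partial g}+O(k^{-2}),\tag{2}$$
with covariant derivatives where appropriate. Thus products and adjoints of slow operators are slow. So are inverses, when the symbol is invertible, and therefore also analytic functions, by Cauchy's formula. On $\mathcal H_k$, rotational invariance gives ${\rm Tr}\,T_f=(k+1)\int f\,d\mu$.

In the orbital $e_l$ the variable $x$ has a beta distribution, with mean $x_l$ and variance $x_l(1-x_l)/(k+3)$. Its third and fourth central moments are $O(k^{-2})$. For a function of $x$ alone, Taylor's formula therefore gives
$$T_F=F(\hat x)+\frac1{2k}\,\hat x(1-\hat x)F''(\hat x)+O(k^{-2}\|F\|_{C^4}).\tag{3}$$
In particular $F(\hat x)$ is slow.

Now consider a smooth unit vector field $\vec n$, with topological density and degree
$$q=\frac1{4\pi}\,\vec n\cdot(\partial_1\vec n\times\partial_2\vec n),\qquad d=\int q\,d^2z .$$
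It can be represented by a nowhere vanishing spinor $\chi$ carrying $d$ units of flux. By a *dressing* of $\vec n$ we mean any slow operator $T:\mathcal H_k\to\mathcal H_{k+d}\otimes\mathbb C^2$ whose symbol is such a spinor. The associated wave function is
$$\Psi_T=\Gamma(T)\Psi .\tag{4}$$
Each dressing factors as $T=U|T|$, where $|T|=(T^\dagger T)^{1/2}$ and $U$ is an isometric dressing of the same texture.

Both known constructions have this form. First, let $\chi$ be a pair of polynomials of degree $d$ with no common zero on the sphere. Then $T_\chi$ involves no projection, and the Laughlin state becomes $\Delta^m\prod_i\chi(z_i)$. This vanishes to order $m$ when any two particles meet, so it is an exact zero mode of the hard-core interaction.

Second, for smooth $a,b$ with $x|a|^2+(1-x)|b|^2>0$, let
$$Te_l=\sqrt{x_l}\,a(x_l)\,e_{l+1}\!\uparrow+\sqrt{1-x_l}\,b(x_l)\,e_l\!\downarrow .\tag{5}$$
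This is $T_za(\hat x)\!\uparrow+\,T_1b(\hat x)\!\downarrow$, which is slow. Normalizing the spinor of each orbital gives $U$, and $\Psi_U$ is the skyrmion of [6], transcribed to the sphere. The choice $a=1$, $b=\lambda$, left unnormalized, gives the exact skyrmion $\chi=(z,\lambda)$.

To compare such states we need to control $Y_\psi\equiv Y_{\psi(\hat x)}$. We call the liquid *rigid* if, for every smooth real $\psi$ on $[0,1]$,
$$\langle Y_\psi^2\rangle\to0,\qquad \sup_N\,\langle e^{|Y_\psi|}\rangle\le C(\|\psi''\|_\infty),\tag{6}$$
where $C$ is a finite increasing function.

## 3. Rigidity of the Laughlin States

**Theorem 1.** *The Laughlin state is rigid for every $m$. Moreover, for each $\psi$ and each $\delta>0$, the probability that $|Y_\psi|>\delta$ is exponentially small in $N$.*

Expand $\Delta^m=\sum_{\mathbf l}c_{\mathbf l}\prod_iz_i^{l_i}$ over ordered $N$-tuples. For a real sequence $v(l)$ define
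$$W_N[v]=\frac1{N!}\sum_{\mathbf l}c_{\mathbf l}^2\,\exp\Big(\sum_iv(l_i)-\sum_{j=0}^{N-1}v(mj)\Big).\tag{7}$$
The terms of this sum are proportional to the probabilities of the orbital configurations in $\Psi$ when $v$ is
$$v_S(l)=\log l!+\log(k-l)!\,.$$
We need three properties of $W_N$. The first two rest on the familiar squeezing and product rules [17].

*Monotonicity.* Every $\mathbf l$ that occurs is a sum of $m$ permutations of $(0,\dots,N-1)$. It therefore lies in the convex hull of the permutations of $(0,m,\dots,m(N-1))$, and
$$\sum_ig(l_i)\le\sum_jg(mj)\quad\text{for convex }g.\tag{8}$$
Adding a convex sequence to $v$ cannot increase $W_N$, and adding an affine one leaves it unchanged.

*Splitting.* Let $N=N_1+N_2$. The part of $\Delta^m$ of lowest degree in the first $N_1$ variables is, up to sign, $\Delta_{N_1}^m\Delta_{N_2}^m\prod_{j>N_1}z_j^{mN_1}$. The $\binom N{N_1}$ choices of these variables give disjoint sets of tuples. The coefficients of $\Delta_{N_2}^m$ are unchanged, up to sign, by $l\to m(N_2-1)-l$, and $v_S(k-l)=v_S(l)$. Keeping only these tuples, we obtain
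$$W_N[v_S]\ge W_{N_1}[v_S]\,W_{N_2}[v_S].\tag{9}$$

*Asymptotics.* Put $\kappa=mN$ and $\alpha=(m-1)/2$. Let $h$ be smooth on $[0,1]$, with $1+xh''>0$. Suppose that the second differences of $v(l)-\log l!$ equal $[h''(l/\kappa)+o(1)]/\kappa$, uniformly in $l$. We claim that
$$\log W_N[v]=\alpha N\log N+C_mN-\alpha N\int_0^1\log\Big(\frac1x+h''\Big)dx+o(N),\tag{10}$$
where $C_m$ depends only on $m$.

To prove this we use the following result ([14], Theorem 1.1; see also [13]). Let $\mathcal V$ be a smooth planar potential growing at least as fast as $(2+\epsilon)\log|z|$. Suppose its equilibrium density $\rho=\nabla^2\mathcal V/4\pi$ is bounded above and below on a support with $C^1$ boundary. Then
$$\log\int|\Delta|^{2m}e^{-\kappa\sum\mathcal V(z_i)}=-mN^2I+\frac m2N\log N+\zeta_mN+\Big(\frac m2-1\Big)N\!\int\!\rho\log\rho+o(N).\tag{11}$$
Here $I=\int\mathcal V\rho-\iint\rho(z)\rho(z')\log|z-z'|$, and $\zeta_m$ does not depend on $\mathcal V$.

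Extend $h$ to $[0,\infty)$, keeping $1+xh''>0$ and making $h''$ vanish at large $x$. Let $u=x\log x-x+h$. Define a radial potential, with $x$ now serving as a parameter, by
$$|z|^2=e^{u'(x)}=xe^{h'(x)},\qquad \mathcal V=xu'-u=x+xh'-h .$$
It is smooth and grows quadratically. Since $d\mathcal V/d\log|z|^2=x$, its equilibrium measure is $dx$ on the disk $x\le1$. Thus $\pi\rho=e^{-u'}/u''$. Averaging $\log|z-z'|$ over angles gives $I=\int_0^1(\mathcal V-xu')\,dx=-\int_0^1u\,dx$.

The integral in (11) equals $\sum c_{\mathbf l}^2\prod_i\omega_{l_i}$, where $\omega_l=\int|z|^{2l}e^{-\kappa\mathcal V}d^2z$. Uniformly for $x=l/\kappa\in[0,1]$,
$$\log\omega_l=\log\frac{\pi\,l!}{\kappa^{l+1}}+\kappa h(x)+h'(x)+\tfrac12\log(1+xh'')+o(1).\tag{12}$$
For bounded $l$ this follows by rescaling $|z|^2$ by $\kappa$. For $l\to\infty$ it is Laplace's method in $\log|z|^2$ with large parameter $l$. That method applies uniformly because $\mathcal V$ is convex in this variable, with derivatives of order $x$ near the maximum.

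Stirling's formula and the trapezoidal rule now give
$$\sum_j\log\omega_{mj}=mN^2\!\int\! u+\Big(1-\frac m2\Big)N\!\int\! u'+\frac N2\!\int\!\log u''-\frac N2\log N+C'_mN+o(N).$$
Subtract this, and $\log N!$, from (11). The terms in $\int u$ and $\int u'$ cancel, leaving (10) for $v=\log\omega$.

For general $v$, apply this result to $h\pm\epsilon x^2/2$. Drop the $o(1)$ in (12), which changes $\log W_N$ by $o(N)$. For large $N$ the second differences of the two resulting sequences bracket those of $v$. Monotonicity and $\epsilon\to0$ then prove (10).

We can now prove the theorem. Define
$$D_\psi=\sum_j\psi(x_{mj})-\sum_i\psi(x_{l_i}),$$
so that $Y_\psi=\langle D_\psi\rangle-D_\psi$. For $|\tau|\,\|\psi''\|_\infty\le1$ consider
$$\langle e^{-\tau\kappa D_\psi}\rangle=W_N[v_S+\tau\kappa\psi(x_l)]\,\big/\,W_N[v_S].$$

In the numerator, replace $(k-l)!$ by $(k-l+\lceil\epsilon\kappa\rceil)!$. This lowers the second differences, so it gives an upper bound. Then (10) applies, with $h''=(1+\epsilon-x)^{-1}+\tau\psi''$.

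In the denominator, use (9) with $N_1=\lfloor N/2\rfloor$. Each factor obeys (10), with its own particle number and $h''=1/(2-x)$. Rescaling $x$ by two, we find
$$\log W_N[v_S]\ge\alpha N\log N+C_mN+\alpha N\int_0^1\log[x(1-x)]\,dx+o(N).$$

Taking the ratio and letting $\epsilon\to0$ gives
$$\limsup\frac1N\log\langle e^{-\tau\kappa D_\psi}\rangle\le-\alpha\int_0^1\log\big[1+\tau x(1-x)\psi''\big]\,dx .\tag{13}$$
The coefficient $\alpha$ is the one expected from the response of the Laughlin state to curvature [18].

The right side of (13) is $-\tau m\bar D+O(\tau^2)$, where $\bar D=(\alpha/m)\int x(1-x)\psi''dx$. Chebyshev's inequality, for small $\tau$ of either sign, shows that $|D_\psi-\bar D|>\delta$ has exponentially small probability.

Finally, (8) implies $|D_\psi|\le\|\psi''\|_\infty D_{x^2/2}$. By (13), $\langle e^{\kappa D_{x^2/2}}\rangle\le e^{CN}$. Jensen's inequality then bounds $\langle e^{tD_{x^2/2}}\rangle$ uniformly in $N$ for each fixed $t$. Hence $\langle D_\psi\rangle\to\bar D$, and both parts of (6) follow. ∎

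## 4. Rigidity from a Gap

Other liquids can be reached by an energy argument in the spirit of [12].

**Theorem 2.** *Let $\Psi$ be the nondegenerate ground state of polarized fermions interacting through bounded pseudopotentials $V_r$, with $r\le r_0$. Suppose the gap is at least $\gamma>0$, with $r_0$ and $\gamma$ independent of $N$. Then $\Psi$ is rigid.*

Label a pair of orbitals $l<l'$ by $p$, and let $b_p$ be the operator that empties it. Then
$$H=\sum_{r,M}V_r\sum_{p,p'}\varphi_{rM}(p)\varphi_{rM}(p')\,b_p^\dagger b_{p'} ,$$
where $\varphi_{rM}$ is the real normalized pair state with relative angular momentum $r$ and $l+l'=M$.

For any real sequence $\psi_l$, let $X$ be its sum over the occupied orbitals, and let $\Psi'=e^X\Psi$. The operator $e^XHe^{-X}$ and its adjoint both have expectation $E_0$ in $\Psi'$, where $E_0$ is the ground state energy. So the excitation energy of $\Psi'$ is the expectation of $H-\frac12(e^XHe^{-X}+e^{-X}He^X)$. Using the gap and $\|b_p\|\le1$, we get
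$$1-\frac{\langle e^X\rangle^2}{\langle e^{2X}\rangle}\le\frac1\gamma\sum_{r,M}|V_r|\sum_{p,p'}|\varphi_{rM}(p)\varphi_{rM}(p')|\,\big[\cosh(\delta_p-\delta_{p'})-1\big].\tag{14}$$
Here $\delta_p=\psi_l+\psi_{l'}$, minus any function of $M$ that we please.

We next show that the pair states are narrow. Multiplication by $l-l'$ changes $r$ by $\pm1$. By the addition formula for two spins $k/2$, its squared matrix element between $r$ and $r+1$ is
$$\frac{(M-r)(2k-r-M)(r+1)(2k+1-r)}{4(k-r)^2-1}\le C(r+1)M\qquad(r\le k/2).$$
Hence every moment of $s_p=1+(l-l')^2/(M+1)$ in $\varphi_{rM}$ is bounded, uniformly in $k$ and $M$. Since $\sum_ps_p^{-2}\le C\sqrt{M+1}$, the Schwarz inequality gives
$$\sum_p|\varphi_{rM}(p)|\,s_p^{\,\beta}\le C_\beta\,(M+1)^{1/4}\qquad(\beta\ge0).\tag{15}$$

Now take $\psi_l=t\psi(x_l)$ with $|t|\le1$, and subtract twice the midpoint value in defining $\delta_p$. Then $\delta_p$ is bounded and $|\delta_p|\le C|t|s_p/k$, with constants depending only on $\|\psi''\|_\infty$. There are $O(k)$ values of $M$, so the right side of (14) is at most $Ct^2k^{-1/2}$.

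For large $k$, the function $G(t)=\log\langle e^{tY_\psi}\rangle$ therefore satisfies $G(2t)-2G(t)\le Ct^2k^{-1/2}$. Iterating this toward $t=0$, where $G=G'=0$, gives $G(\pm1)\le Ck^{-1/2}$. Thus $\langle\cosh Y_\psi\rangle\to1$, which implies (6). ∎

## 5. The Determinant Law

A filled level obeys $\Gamma(A)\Psi=(\det A)\Psi$ exactly. A rigid liquid obeys a fractional version of this identity.

**Theorem 3.** *Let $\Psi$ be rigid, and let $A$ be a slow operator on $\mathcal H_k$ with nowhere vanishing symbol $e^f$. Then*
$$\big\|(\det A)^{-\nu}\,\Gamma(A)\Psi-\Psi\big\|\to0 .\tag{16}$$

The branch is fixed by continuation from $f=0$. Changing $f$ by $2\pi i$ has no effect, since $\nu(k+1)=N$.

We first remove the restriction to axial symmetry. Expand a smooth real function in spherical harmonics, $f=\sum_Lf_L$. By the addition theorem,
$$f=\int F_y\,d\mu(y),\qquad F_y(y')=\sum_L(2L+1)f_L(y)\,P_L(y\cdot y').\tag{17}$$
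Each $F_y$ is symmetric about the axis $y$. Its derivatives are bounded uniformly in $y$, because $f_L$ decreases faster than any power of $L$.

By rotational invariance, (3) and (6), $\|Y_{T_{F_y}}\Psi\|$ is uniformly bounded and tends to zero for each $y$. Dominated convergence gives $\|Y_{T_f}\Psi\|\to0$. A remainder of norm $O(k^{-2})$ contributes only $O(1/k)$ to (1). Therefore
$$\|Y_B\Psi\|\to0\quad\text{for every slow Hermitian }B .\tag{18}$$

We also need exponential moments. If $B$ has symbol $f$, then $e^B\le(1+C/k)T_{e^f}$. Tensor powers preserve the ordering of positive operators. Combining this with Hölder's inequality, we find
$$\langle e^{d\Gamma(B)}\rangle\le C\Big\langle\prod_ie^{f(z_i)}\Big\rangle\le C\exp\int\log\Big\langle\prod_ie^{F_y(z_i)}\Big\rangle\,d\mu(y).$$
By (3), $T_{e^F}\le(1+C/k)e^{F(\hat x)}$. So (6) bounds the inner average by $C\exp(N\int F_y\,d\mu)$, uniformly in $y$. Since $\nu{\rm Tr}B=N\int f\,d\mu+O(1)$, we conclude that $\langle e^{Y_B}\rangle$ is bounded.

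The same is true for every multiple of $B$. Together with (18), this gives
$$e^{Y_B}\Psi-\Psi\to0,\qquad e^{iY_B}\Psi-\Psi\to0 .$$

Finally, for $A$ as in the theorem put $B=\frac12\log A^\dagger A$. The unitary $e^{-iT_{{\rm Im}f}}Ae^{-B}$ has symbol $1$, so it equals $e^{iB'}$ with $B'$ slow and Hermitian. Thus
$$A=e^{iT_{{\rm Im}f}}\,e^{iB'}\,e^{B}.$$
Apply the three factors to $\Psi$ in turn. The two unitary factors do not enlarge the error, and (16) follows. ∎

## 6. Skyrmions and Their Overlaps

**Theorem 4.** *Let $\Psi$ be rigid, and let $T$ and $T'$ be dressings of textures that are nowhere antiparallel. Then*
$$\langle\Psi_T|\Psi_{T'}\rangle=(\det T^\dagger T')^{\nu}\,\big(1+o(1)\big).\tag{19}$$
*If the two textures coincide, the squared overlap of the normalized states tends to $1$.*

The symbol $\chi^\dagger\chi'$ of $T^\dagger T'$ never vanishes, so (19) follows from (16). Applying (16) to $|T|$ shows also that
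$$\Psi_T/\|\Psi_T\|-\Psi_U\to0.\tag{20}$$
If the textures coincide, then $R=(1-UU^\dagger)U'$ has zero symbol and is $O(1/k)$. Hence $|\det U^\dagger U'|^2=\det(1-R^\dagger R)=1-O(1/k)$. The last assertion follows from (19) and (20). ∎

A large texture therefore determines a single state, whichever dressing is used to build it. In particular *the dressed wave functions converge to the exact hard-core states, for every $m$ and every rational texture*, with any number of skyrmions.

The determinant in (19) is the overlap of the corresponding states of a filled level. For distinct textures it is exponentially small, and (19) fixes even its prefactor.

For hard-core states the prefactor is explicit. Here $T_\chi^\dagger T_{\chi'}=T_{e^f}$, with $e^f=\chi^\dagger\chi'/(1+|z|^2)^d$. By (2),
$$\frac d{ds}\log\det T_{e^{sf}}=(k+1)\int f\,d\mu+\frac s\pi\int\partial f\,\bar\partial f\,d^2z+O(1/k).$$
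Integrating over $0\le s\le1$, we obtain
$$\Big\langle\prod_ie^{f(z_i)}\Big\rangle=\exp\Big(N\!\int\! f\,d\mu+\frac1{8\pi m}\int\nabla f\cdot\nabla f\,d^2z+o(1)\Big).\tag{21}$$
This is the overlap predicted by the plasma analogy.

For the single skyrmion $\chi=(z,\lambda)$ we can say more. By (5), the exact state is $\Gamma(U)e^X\Psi$, where $X$ sums $\frac12\log[x_l+\lambda^2(1-x_l)]$ over the occupied orbitals. Its squared overlap with $\Psi_U$, after normalization, is
$$\mathcal F=\langle e^X\rangle^2/\langle e^{2X}\rangle .$$
For $0<\lambda<1$ put $\Lambda=\lambda^2(k+2)/(1-\lambda^2)$. In the planar limit $\sqrt{2\Lambda}$ is the skyrmion radius in magnetic lengths.

**Theorem 5.** *(a) For $m=3$ and all sufficiently large $N$, $1-\mathcal F\le C/\sqrt\Lambda$, with $C$ independent of both $N$ and $\Lambda$.*

*(b) For every $m$ and fixed $\lambda>0$, the squared overlap of the normalized states still tends to $1$ after both are projected onto $K$ reversed spins, provided $K$ is within $O(\sqrt N)$ of its mean.*

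For (a) we use the theorem of [15]: with unit $V_1$, the gap above the $\nu=1/3$ state on the sphere is at least $1/25$ for all sufficiently large $N$. Up to a constant, $\psi_l=\frac12\log(\Lambda+l+1)$. In (14) we may therefore take
$$e^{2\delta_p}=1-\eta,\qquad \eta=\frac{(l-l')^2}{(2\Lambda+2+M)^2}.$$
All the $\delta_p$ have the same sign, so
$$\cosh(\delta_p-\delta_{p'})-1\le(\cosh\delta_p-1)+(\cosh\delta_{p'}-1).$$
Also $(1-\eta)^{-1}=1+(l-l')^2/[4(\Lambda+l+1)(\Lambda+l'+1)]\le s_p$. It follows that
$$\cosh\delta_p-1\le\frac{\eta^2}{\sqrt{1-\eta}}\le\frac{(M+1)^2\,s_p^{5/2}}{(\Lambda+M+1)^4}.$$
Now (14) and (15) give
$$1-\mathcal F\le C\sum_{M\ge0}\frac{(M+1)^{5/2}}{(\Lambda+M+1)^4}\le\frac{C'}{\sqrt\Lambda}.$$

For (b), let $P_\downarrow$ project on spin down. The operator $U^\dagger e^{i\theta P_\downarrow}U$ is diagonal in the orbitals. So, given the configuration $\mathbf l$, the spins reverse independently with probabilities $p(x_{l_i})$, where
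$$p(x)=\frac{\lambda^2(1-x)}{x+\lambda^2(1-x)} .$$
The projected overlap is given by the same formula as $\mathcal F$, with the averages conditioned on $K$.

With probability tending to one, $|Y_p|\le1$ and $|Y_{p(1-p)}|\le1$. On that event the number of reversed spins has its mean within $1$ of the overall mean, and variance of order $N$. The local limit theorem for sums of independent two-valued variables then gives the sector $K$ a probability of at least $c/\sqrt N$.

By Theorem 1 and the Schwarz inequality, configurations with $|X-\langle X\rangle|>\delta$ contribute an exponentially small amount to each of the conditioned averages. Since $\delta$ is arbitrary, the overlap tends to $1$. ∎

Part (a) allows the thermodynamic limit to be taken first. Part (b) extends the exactness to the states of definite spin that were proposed in [6] as the physical quasiparticles.

## 7. Sharpness of the Charge and Spin

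To measure a local quantum number we choose a smooth real window $w$ and form
$$Q_w=d\Gamma(T_w),\qquad S_w=d\Gamma(T_w\,\sigma_z/2).$$
These are the densities projected to the lowest level, as seen by a probe that is slow compared with the cyclotron motion. At flux $k+d$ the undisturbed liquid would put $Q_w^0=\nu(k+d+1)\int w\,d\mu$ particles in the window. Let $K=d\Gamma(P_\downarrow)$ count the reversed spins.

**Theorem 6.** *Let $\Psi$ be rigid, and let $T$ be any dressing of any smooth texture of degree $d$. In the normalized state $\Psi_T$,*
$$Q_w-Q_w^0+\nu\int wq\,d^2z\to0\tag{22}$$
*in probability. If the spin points up on a neighborhood of the support of $1-w$, then also*
$$S_w-\tfrac12Q_w^0+K+\frac{\nu d}2\to0\tag{23}$$
*in probability.*

By (20) we may assume that $T=U$. The projector $\Pi=UU^\dagger$ is slow, so
$$\Pi=T_{\pi_0}+k^{-1}T_{\pi_1}+O(k^{-2}),\qquad \pi_0=\tfrac12(1+\vec n\cdot\vec\sigma).$$
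Let $g$ be a Hermitian matrix function commuting with $\pi_0$. Write
$$T_gU=U(U^\dagger T_gU)+R,\qquad R=(1-\Pi)T_gU .$$
The symbol of $R$ vanishes, so $R=O(1/k)$.

In $d\Gamma(T_g)\Psi_U$, the $N$ terms containing $R$ are mutually orthogonal, because $U^\dagger R=0$. Their total squared norm is $\nu{\rm Tr}R^\dagger R=O(1/k)$. The remaining term is controlled by (18), applied to $U^\dagger T_gU$. Hence
$$\big\|\,[\,d\Gamma(T_g)-\nu{\rm Tr}(T_g\Pi)\,]\,\Psi_U\big\|\to0 .\tag{24}$$

It remains to compute the trace. By (2), the equation $\Pi^2=\Pi$ reads, at order $1/k$,
$$\pi_0\pi_1+\pi_1\pi_0-\pi_1=(1+|z|^2)^2\,\partial\pi_0\,\bar\partial\pi_0 .\tag{25}$$
Multiply by $2\pi_0-1$ and take the matrix trace. The result is ${\rm tr}\,\pi_1\,d\mu=-q\,d^2z$. Using (2) again, together with ${\rm tr}\,\bar\partial\pi_0=0$, we find
$${\rm Tr}(T_w\Pi)=(k+d+1)\int w\,d\mu-\int wq\,d^2z+O(1/k).$$
This proves (22).

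For the spin take $g=(1-w)P_\downarrow$, so that $S_w=\frac12Q_w-K+d\Gamma(T_g)$. Near the support of $g$ the matrix $\pi_0$ is the constant projector on spin up. There (25) forces $P_\downarrow\pi_1P_\downarrow=0$. Thus ${\rm Tr}(T_g\Pi)=O(1/k)$, and $d\Gamma(T_g)$ drops out by (24). Since $w=1$ wherever $q\ne0$, we have $\int wq\,d^2z=d$. This proves (23). ∎

Equation (22) is the relation between charge and topological density of [1,2,3], now established with vanishing fluctuations. Equation (23) says that the spin in the window, measured relative to the liquid, is
$$-\Big(K+\frac{\nu d}{2}\Big),\qquad K=0,1,2,\dots$$
The integer $K$ depends on the size and shape of the texture. The displacement $\nu d/2$ depends only on the bulk state and the degree. No axial symmetry is required, and antiskyrmions ($d<0$) are included.

For $\nu=1/m$ and $d=\pm1$ the displacement is the value $\pm1/2m$ of [6]. Because $S_w$ commutes with $K$, the conclusion survives projection onto definite spin, apart from sectors whose total weight tends to zero.

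Note: Except in Theorem 5(a), the limit taken is that of a fixed texture on a sphere of growing flux. The texture may occupy an arbitrarily small fixed fraction of the sphere, but it contains many magnetic lengths. We have not determined which $K$ a given interaction favors, and we make no claim about the hierarchy states of [6].
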